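# A short proof of the successor rules for the Prefer-same and Prefer-opposite de Bruijn sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sala, Sawada and Alhakim [arXiv:2010.07960] found successor rules that generate the greedy Prefer-same and Prefer-opposite de Bruijn sequences in $O(n)$ time per bit and $O(n)$ space. They verify each rule by a long case analysis of run-length encodings. We give one short, self-contained proof for both rules. Each greedy construction is a depth-first search on the cycles of a shift register, so it enters every cycle along the lexicographically least route. Writing down this route produces the rules, including their exceptional strings.

## 1 Introduction

A greedy algorithm can list all binary strings of length $n$ by a very simple rule, but it has to remember everything it has listed. A successor rule replaces this memory by a test on the current string. The difficulty lies in proving that the test always agrees with the greedy choice.

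A *de Bruijn sequence* of order $n$ is a cyclic string of $2^n$ bits whose *windows*, the substrings of length $n$, are all distinct. Throughout, $n\ge 2$, and $alt(n)$ is the alternating string of length $n$ whose last bit is 0. The following two constructions originate with Eldert et al. [5] and Alhakim [1], respectively. We use the conventions of [13].

> **Prefer-same construction**
> 1. Start with $alt(n-1)\,1$.
> 2. Append a copy of the last bit if this gives a new window. Failing that, append the other bit if this gives a new window. Repeat until neither does.
> 3. Delete the first $n-1$ bits.

> **Prefer-opposite construction**
> 1. Start with $0^n$.
> 2. Proceed as above, but try the complement of the last bit first. As the only exception, append 1 the first time the string ends in $1^{n-1}$.
> 3. Delete the first $n-1$ bits.

Call the results $\mathcal S_n$ and $\mathcal O_n$. For example, $\mathcal S_4=1111000011010010$ and $\mathcal O_4=0101001101111000$.

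Sala, Sawada and Alhakim [13] proved that both sequences are generated by explicit successor rules in $O(n)$ time per bit and $O(n)$ space. Theirs is the only proof we know. It chooses a representative in each cycle of a shift register and joins the cycles by a theorem from [7]. It then identifies the result with the greedy sequence, using an extremal property from [2] and a separate technical proposition for each sequence about the order of conjugate strings [13, Sections 10 and 11].

We prove the same theorem, for the same rules, without any of these ingredients. The proof starts from the greedy algorithm and rests on one idea:

> The greedy algorithm is a depth-first search, and a depth-first search reaches each cycle by the lexicographically least route.

The only result we quote is a standard linear-time string algorithm, which is needed for the running time.

Several of our tools come from earlier work. The register, the representatives and the rules are those of [13], and the register was first studied by Sala [12]. The derivative of a string goes back to Lempel [9]. Rubin and Weiss [11] used it to map the Prefer-opposite sequence onto the Prefer-1 sequence of Martin [10], and Jiang [8] extended their result. That the register rotates the derivative reflects a factorization of its characteristic polynomial used by Zhu et al. [14]. The nesting of joined cycles appears in [13], and in the treatment of the Prefer-max sequence by Amram, Rubin and Weiss [3]. Both papers specify the joining first and compare it with the greedy sequence afterwards. Finally, it is folklore that depth-first search in an acyclic graph follows lexicographically first paths. We prove the form of this fact that we need.

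**Outline of paper.** Section 2 introduces the register and its cycle representatives. Section 3 shows that the greedy constructions are depth-first searches. Section 4 derives the two successor rules from one proposition, and Section 5 bounds their cost. That proposition is proved in Section 6. Section 7 lists open questions.

## 2 Feedback functions and derivatives

Let $\mathbf B(n)$ be the set of binary strings of length $n$, and put $m=n-1$. For $\omega=w_1\cdots w_n$, write $\overline\omega$ for its bitwise complement and $\hat\omega=\overline{w_1}w_2\cdots w_n$ for its *conjugate*. To treat both constructions at once, set

$$c=1\ \text{ for Prefer-same},\qquad c=0\ \text{ for Prefer-opposite}.$$

The *derivative* of $\omega$ is

$$D(\omega)=d_1\cdots d_m,\qquad d_i=w_i\oplus w_{i+1}\oplus c .$$

Thus $d_i=1$ exactly when $w_{i+1}$ is the preferred bit after $w_i$. The only other string with the same derivative is $\overline\omega$. The *weight* of $\omega$ is the number of 1s in $D(\omega)$, and $\omega$ is a *branch string* if $d_1=0$.

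Of the two strings $w_2\cdots w_nx$, let $\omega^+$ be the preferred one, whose derivative ends in 1, and let $\omega^-$ be the other. Both constructions start from the string $\rho$ that has weight 0 and last bit $c$.

### 2.1 The pure run-length register

The *pure run-length register* is the permutation of $\mathbf B(n)$ given by

$$R(\omega)=w_2\cdots w_nf(\omega),\qquad f(\omega)=w_1\oplus w_2\oplus w_n .$$

Its orbits are called *cycles*. The following facts come directly from the definitions and the identity $w_n\oplus f(\omega)=w_1\oplus w_2$.

**Observation 1.** *Let $\omega=w_1\cdots w_n$.*

1. *Applying $R$ rotates the derivative one place to the left. Conjugation flips the first bit of the derivative.*
2. *If $\omega$ is a branch string, then $R(\omega)=\omega^-$ and $R(\hat\omega)=\omega^+$. Otherwise $R(\omega)=\omega^+$ and $R(\hat\omega)=\omega^-$.*
3. *The maps $R$ and $\omega\mapsto\omega^+$ commute with complementation.*
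4. *For $0\le i\le m$, the string $R^i(\omega)$ begins with $w_{i+1}$. Hence $R^m(\omega)=\omega$ if $w_1=w_n$, and $R^m(\omega)=\overline\omega$ otherwise.*

The weight is constant on each cycle, and so is $w_1\oplus w_n$. If $\beta$ is a branch string, then the weight of $\beta^+$ is one more than that of $\beta$.

The cycle of $\rho$ is the *root*. For $c=1$ it is $\{\rho,\overline\rho\}$, the only cycle of weight 0. For $c=0$ it is $\{0^n\}$, and the only other cycle of weight 0 is $\{1^n\}$.

### 2.2 Cycle representatives

Let $C$ be a cycle of weight $k\ge1$. Its *leader* $\sigma=s_1\cdots s_n$ is the string in $C$ with the lexicographically largest derivative. A tie is resolved in favor of the string beginning with $c$. Put

$$\gamma=R^{-(j+1)}(\sigma),\quad\text{where $j$ is the number of trailing 0s of } D(\sigma).$$

The leader is *special* if $k\ge2$, $s_1=s_n=\overline c$, and there are $a\ge1$ and $b\ge0$ such that

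$$D(\sigma)=(10^b)^k0^a\quad\text{and}\quad s_{b+2}=c. \tag{1}$$

The *representative* of $C$ is $\sigma$ if $\sigma$ is special, and $\gamma$ otherwise. Let $\mathbf A_c$ be the set of these representatives, together with $1^n$ when $c=0$.

These are the representatives of [13], where they are described by the *run-length encoding* (RLE), the list of lengths of the maximal runs. A string with RLE $r_1\cdots r_\ell$ has derivative $1^{r_1-1}0\,1^{r_2-1}0\cdots0\,1^{r_\ell-1}$ when $c=1$, and the complement of this when $c=0$. This gives the following dictionary.

| | $c=1$ | $c=0$ |
|---|---|---|
| $\sigma$ | RL-rep (largest RLE) | RL2-rep (smallest RLE) |
| $j$ | number of trailing 1s in the RLE of $\sigma$ | last entry of the RLE of $\sigma$, minus 1 |
| $\gamma$ | LC-rep | LC2-rep |
| $\sigma$ special | first and last bit 0, RLE $(21^{b-1})^k1^{a+1}$, $b$ odd, $k\ge 2$ | first bit 1, RLE $1\,(b{+}1)^{k-1}(a{+}b{+}1)$, $k$ even |
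| $\mathbf A_c$ | $\mathbf{Same}(n)$ | $\mathbf{OPP}(n)$ |

(The LC-rep is described twice in [13, Section 6]. We follow the second description, as does the program given there. The first is off by one step when $k=1$.)

## 3 Greedy constructions and depth-first search

The *greedy list* starts with $\rho$. After $\omega$ it continues with $\omega^+$ if that string is new, and otherwise with $\omega^-$ if that string is new. If neither is new, it ends. For $c=1$ this is the list of windows produced by Prefer-same. For $c=0$ it is the list produced by Prefer-opposite without its exception.

Consider the following procedure, started as Visit($\rho$) with all cycles unmarked.

```
Visit(ω):
    mark the cycle of ω
    for β = ω, R(ω), R²(ω), ... (once around the cycle):
        print β
        if β is a branch string and the cycle of β⁺ is unmarked:
            Visit(β⁺)
```

If a call is made at $\beta$, then the loop of that call ends at $R^{-1}(\beta^+)=\hat\beta$. We call $\hat\beta$ the *exit* of its cycle. An exit is never a branch string, and the root has no exit.

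**Example 1.** For $n=4$ and $c=1$ the output is shown below, with recursive calls in brackets and exits in bold. The last bits spell $\mathcal S_4$.

0101 [1011 [0111 [**1111**] 1110 1100 1000 [**0000**] 0001 **0011**] 0110 **1101**] 1010 [0100 1001 **0010**]

**Lemma 2.** *Visit($\rho$) prints the greedy list. In this list, read cyclically, $\omega$ is followed by $R(\hat\omega)$ if $\omega$ or $\hat\omega$ is an exit, and by $R(\omega)$ otherwise.*

*Proof.* No string is printed twice. Just after $\omega$ is printed, there are four possibilities.

- (i) *$\omega$ is a branch string and a call is made.* The next string is $\omega^+=R(\hat\omega)$.
- (ii) *$\omega$ is neither a branch string nor an exit.* The loop continues with $R(\omega)=\omega^+$.
- (iii) *$\omega$ is a branch string and no call is made.* The cycle of $\omega^+$ is marked. Its weight exceeds that of every cycle whose call is unfinished, so $\omega^+$ has already been printed. The loop moves on to $R(\omega)=\omega^-$.
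- (iv) *$\omega$ is an exit.* Then $\omega^+=R(\omega)$ was the first string printed by the current call. Control returns to the loop at $\hat\omega$, which moves on to $R(\hat\omega)=\omega^-$.

In (iii) and (iv) a loop moves on from a branch string, so it can be exhausted only if it is the loop of the root. In that event $\omega^-=\rho$, and the procedure and the greedy list both end. At every other step the procedure prints the greedy choice. Finally, $\omega$ or $\hat\omega$ is an exit precisely in cases (i) and (iv). ∎

## 4 De Bruijn successors for $\mathcal S_n$ and $\mathcal O_n$

Define

$$g_c(\omega)=\begin{cases}\overline{f(\omega)}&\text{if }\omega\in\mathbf A_c\text{ or }\hat\omega\in\mathbf A_c,\\ f(\omega)&\text{otherwise.}\end{cases}$$

The functions $g_1$ and $g_0$ are the rules $S$ and $O$ of [13]. Note that $w_2\cdots w_ng_c(\omega)$ equals $R(\hat\omega)$ in the first case and $R(\omega)$ in the second. Let $\mathrm{DB}(g,\omega)$ denote the first $2^n$ bits appended to $\omega$ by repeatedly applying $g$ to the last $n$ bits.

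In view of Lemma 2, it remains only to locate the exits.

**Proposition 3.** *Visit($\rho$) visits every cycle of positive weight, and the exit of each such cycle is its representative.*

The proof is in Section 6.

> **Theorem 4** (Sala, Sawada and Alhakim [13]). *The strings $\mathcal S_n$ and $\mathcal O_n$ are de Bruijn sequences, and*
> $$\mathcal S_n=\mathrm{DB}(g_1,\,0\,alt(n-1)),\qquad \mathcal O_n=\mathrm{DB}(g_0,\,10^{n-1}).$$

*Proof.* Let $c=1$. By Lemma 2 and Proposition 3, the greedy list contains every string of $\mathbf B(n)$ once, and each string is cyclically followed by the one that $g_1$ prescribes. The last bits of these strings form $\mathcal S_n$. So $\mathcal S_n$ is a de Bruijn sequence, and $g_1$ generates it from the last string of the list.

Let $c=0$. Now the greedy list contains every string except $1^n$, so in it $01^{n-1}$ is followed by $1^{n-1}0$. The exception in Prefer-opposite inserts $1^n$ between these two strings and affects no later choice. The extra element $1^n$ of $\mathbf A_0$ has the same effect, since it sends $01^{n-1}$ to $R(1^n)=1^n$ and sends $1^n$ to $R(01^{n-1})=1^{n-1}0$. So $\mathcal O_n$ is a de Bruijn sequence, and $g_0$ generates it from the last string of the list.

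It remains to check that the stated seeds are these last strings. For $c=0$ the list ends with the exit $\hat\rho=10^{n-1}$. For $c=1$ the root loop ends at $\overline\rho=alt(n)$. A call is made there exactly when the complement of $\rho^+$ is not on the cycle of $\rho^+$. Since $D(\rho^+)=0^{m-1}1$, Observation 1(4) shows that this happens exactly when $n$ is even. Hence the list ends with $alt(n)$ for odd $n$ and with its conjugate for even $n$. In both cases this is $0\,alt(n-1)$. ∎

## 5 Efficient implementation

We use the following standard consequence of Duval's algorithm [4]. In linear time and space, one can decide whether a string is the largest of its rotations and, if so, find the least $h\ge1$ such that rotation by $h$ places fixes it.

**Theorem 5** ([13]). *The functions $g_1$ and $g_0$ can be evaluated in $O(n)$ time and $O(n)$ space. Hence $\mathcal S_n$ and $\mathcal O_n$ can be generated in $O(n)$ time per bit and $O(n)$ space.*

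*Proof.* A string $\sigma$ of positive weight is a leader exactly when $D(\sigma)$ is the largest of its rotations, and either $s_1=c$ or $\overline\sigma$ is not on the cycle of $\sigma$. With $h$ computed for $D(\sigma)$, the last condition says that $R^h(\sigma)=\sigma$, that is, $s_{h+1}=s_1$. So leaders are recognized in linear time, and one more scan decides whether a leader is special.

A string $\omega$ belongs to $\mathbf A_c$ exactly when one of the following holds:

- $\omega$ is a special leader;
- $D(\omega)$ begins with $10^j$, with $j$ maximal, and $R^{j+1}(\omega)$ is a leader that is not special;
- $c=0$ and $\omega=1^n$.

Computing $R^{j+1}(\omega)$ means appending at most $m$ bits, each in constant time. To evaluate $g_c$, apply this test to $\omega$ and $\hat\omega$. ∎

## 6 Proof of Proposition 3

### 6.1 Routes

A *route* is an infinite sequence $\omega_0=\rho,\omega_1,\omega_2,\dots$ in which each step either applies $R$ or is a *jump* from a branch string $\omega_{t-1}$ to $\omega_t=\omega_{t-1}^+$. Each jump raises the weight by 1, so there are finitely many. We identify a route with its list of jump times $t_1<\dots<t_k$.

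From time $t_k$ on, the route stays in one cycle $C$ of weight $k$. We say that it *leads to* $C$ and *enters* $C$ at $\omega_{t_k}$. The route with no jumps enters the root at $\rho$. Routes with the same number of jumps are ordered lexicographically, which is a well-order.

**Lemma 6.** *If some route leads to $C$, then Visit is called on the string at which the least such route enters $C$.*

*Proof.* We show by induction on $k$ that the calls on cycles of weight $k$ are exactly those described, and that they occur in increasing order of their least routes. This is clear for $k=0$.

Call a route with $k+1$ jumps a *candidate* if its first $k$ jumps form the least route to some cycle $P$ and its last jump leaves from a string on its first lap of $P$. If any route makes its last jump from $\beta\in P$, then the candidate that jumps from $\beta$ leads to the same cycle and is no larger. So the least route to a cycle of weight $k+1$ is a candidate.

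The calls of weight $k$ do not overlap, and each makes one lap of its cycle. By the induction hypothesis, the branch strings they print therefore correspond to the candidates, in increasing order. A cycle of weight $k+1$ is visited at the first candidate that leads to it. This completes the induction. ∎

To follow a route, picture a circular tape with cells $1,\dots,m$, all initially 0. At time $t$ a head is over cell $t$, taken modulo $m$, and it writes a 1 there if the route jumps. By induction on $t$, the derivative $D(\omega_t)$ is the tape read cyclically from cell $t+1$. Let the *final tape* be the contents of cells $1,\dots,m$ after the last jump. We obtain three facts.

- Positive times $t_1<\dots<t_k$ form a route exactly when they are distinct modulo $m$.
- The final tape of a route leading to $C$ is the derivative of a string in $C$.
- If $t_k\le m$, then $\omega_m$ is the string that has the final tape as its derivative and begins with $c$, the last bit of $\rho$.

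The special strings will come from the next lemma.

**Lemma 7.** *Let $\nu=u10^{a+b}$ be the largest of its rotations, where $a\ge1$ and $b\ge0$. If $\nu'=u0^a10^b$ is a rotation of $\nu$, then $u$ is a power, possibly empty, of $10^b$.*

*Proof.* The two strings differ only in position $p=|u|+1$, where $\nu$ has a 1, and in position $p+a$, where $\nu'$ has a 1. Suppose that reading $\nu'$ cyclically from position $i$ gives $\nu$. If this reading met $p$ before $p+a$, then reading $\nu$ from position $i$ would give a string larger than $\nu$. Hence $p<i\le p+a$. As $\nu$ begins with 1, we get $i=p+a$.

Thus $10^bu0^a=u10^b0^a$, and so $10^bu=u10^b$. The string $u$ is empty or begins with 1. If its successive 1s are followed by $e_1,\dots,e_r$ zeros, then $(b,e_1,\dots,e_r)=(e_1,\dots,e_r,b)$. Hence $e_1=\dots=e_r=b$. ∎

### 6.2 The least route to a cycle

Let $C$ have weight $k\ge1$ and leader $\sigma=s_1\cdots s_n$. Write $\nu=D(\sigma)=u10^j$, and let $p_1<\dots<p_k=m-j$ be the positions of the 1s in $\nu$. By Lemma 6, it suffices to find the least route to $C$. The exit is then $R^{-1}$ of the string at which this route enters.

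Consider the route $\pi=(p_1,\dots,p_k)$, which writes $\nu$ in a single pass over the tape. *No route to $C$ is smaller than $\pi$.* Indeed, let $(t_1,\dots,t_k)$ lead to $C$, and let its final tape have 1s in cells $q_1<\dots<q_k$. This tape is at most $\nu$, so $\pi\le(q_1,\dots,q_k)$ lexicographically. Moreover $q_i\le t_i$ for each $i$, because the first $i$ jumps write in cells numbered at most $t_i$.

At time $m$, the route $\pi$ is at whichever of $\sigma$ and $\overline\sigma$ begins with $c$.

**Case 1: $s_1=c$.** Then $\pi$ leads to $C$ and is the least route that does so. It enters at $R^{-j}(\sigma)$, so the exit is $\gamma$. Since $\sigma$ is not special, this is the representative.

**Case 2: $s_1=\overline c$.** By the tie rule $\overline\sigma\notin C$, so $s_1=s_n$ by Observation 1(4). The route $\pi$ misses $C$, since its last jump goes from some $\beta$ to $\beta^+=R^{-j}(\overline\sigma)$.

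The string $\hat\beta$ is on the cycle of $\overline\sigma$, so its first and last bits agree. Those of $\beta$ therefore differ, and $R^m(\beta)=\overline\beta$. Hence, if the last jump of $\pi$ is delayed by $m$ steps, it goes from $\overline\beta$ to $R^{-j}(\sigma)\in C$. So $C$ is visited. Its least route lies between $\pi$ and this delayed route, and must have the form

$$(p_1,\dots,p_{k-1},\,p_k+a),\qquad 1\le a\le m .$$

If $a=m$, the exit is $\gamma$. We now determine when a shorter delay leads to $C$.

A route with delay $j<a<m$ writes its last 1 in an empty cell to the left of $p_k$. Its final tape is larger than $\nu$, so it does not lead to $C$.

For a delay $1\le a\le j$, put $b=j-a$. The final tape is $u0^a10^b$, and the route enters its last cycle at time $m-b$. The string preceding the entry on that cycle is $\tau=R^{-(b+1)}(\omega_m)$. By Observation 1, it is determined by the two properties

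$$D(\tau)=10^bu0^a,\qquad\text{bit $b+2$ of $\tau$ is }c .$$

If the route leads to $C$, then Lemma 7 gives $D(\tau)=(10^b)^k0^a=\nu$. Since $\tau\in C$ and $\overline\sigma\notin C$, it follows that $\tau=\sigma$ and that (1) holds. Conversely, if (1) holds for some $a\ge1$ and $b\ge0$, then $a+b=j$ and $\sigma$ has the two properties above. So $\tau=\sigma$, and the delay $a$ leads to $C$.

Therefore the exit is $\sigma$ if (1) holds for some $a$ and $b$, and it is $\gamma$ otherwise. For $k\ge2$ this is the definition of the representative. For $k=1$ the two answers coincide, because $\gamma=R^{-m}(\sigma)=\sigma$. This proves Proposition 3. ∎

**Example 2.** Both outcomes of Case 2 occur for $c=1$.

- For $n=4$ and $\sigma=0000$, the route $\pi=(1,2,3)$ leads to $\{1111\}$. The least route to $\{0000\}$ is $(1,2,6)$, with the full delay $m=3$.
- For $n=7$ and $\sigma=0011010$, we have $\nu=101000$ and $\pi=(1,3)$. The route $(1,5)$ writes the rotation $100010$ and leads to the cycle of $\sigma$. It precedes the fully delayed route $(1,9)$, so the exit is the special leader $\sigma$.

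## 7 Future work

The following problems from [13] may be approachable through routes.

**P1.** The proof of Lemma 6 orders the cycles of each weight by their least routes. Can this order be used to generate $\mathcal S_n$ and $\mathcal O_n$ in $O(1)$ amortized time per bit, or to compute the position of a given window?

**P2.** It is conjectured in [13] that, for $c=1$, using $\gamma$ as the representative of every cycle of positive weight gives the sequence of Fredricksen and Kessler [6]. This choice amounts to always taking the full delay in Case 2. Does this description lead to a proof?

**P3.** Does the argument extend to the Prefer-same and Prefer-opposite constructions over larger alphabets?
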